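\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Mixed eigenvalues of triangles]{A short proof of the ordering of mixed
Dirichlet-Neumann eigenvalues of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Siudeja's theorem on the order of the
lowest Neumann and mixed eigenvalues of triangles. The two mixed eigenvalues with
one Dirichlet leg of a right triangle are placed in the order by comparison with
linear functions of a stretching parameter. The upper bounds for the Neumann
eigenvalue come from a single cosine trial function.

The symmetry of the fundamental Neumann mode of an isosceles triangle, which was
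an ingredient of the original proof, now follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

A triangular membrane can be clamped along some of its sides and left free along
the others. The square of its lowest frequency is the first eigenvalue of the
Laplacian with the Dirichlet condition on the clamped sides and the Neumann
condition on the free ones. Clamping an additional side raises the frequency. It
is harder to tell what happens when one clamped side is exchanged for another,
or where the first nonzero frequency of the free membrane fits among these
numbers.

We write $L\ge M\ge S$ for the sides of a triangle, and also for their lengths.
For a set $D$ of sides, $\lambda_1^D$ is the lowest eigenvalue with the Dirichlet
condition on $D$ and the Neumann condition elsewhere. The Neumann eigenvalues are
$0=\mu_1<\mu_2\le\dots$, and $\lambda_1=\lambda_1^{LMS}$. Our aim is a simple
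proof of the following result of Siudeja \cite[Theorem 1.1]{S}.

\begin{theorem}\label{thm:order}
Let $\alpha$ be the smallest angle of a right triangle. If $\pi/6<\alpha<\pi/4$,
then
\[
0=\mu_1<\lambda_1^S<\lambda_1^M<\mu_2<\lambda_1^L<\lambda_1^{MS}
<\lambda_1^{LS}<\lambda_1^{LM}<\lambda_1 .
\]
For $\alpha=\pi/6$ the only change is that $\lambda_1^M=\mu_2$. For
$\alpha=\pi/4$ the only changes are $\lambda_1^S=\lambda_1^M$,
$\mu_2=\lambda_1^L$ and $\lambda_1^{LS}=\lambda_1^{LM}$. For $\alpha<\pi/6$ one
has $\mu_2<\lambda_1^M$.

Every triangle satisfies
\[
\min\{\lambda_1^S,\lambda_1^M,\lambda_1^L\}<\mu_2\le\lambda_1^{MS}
\le\lambda_1^{LS}\le\lambda_1^{LM},
\]
with $\lambda_1^{MS}<\lambda_1^{LS}$ if $M<L$, and
$\lambda_1^{LS}<\lambda_1^{LM}$ if $S<M$. All triangles sufficiently close to an
equilateral one have $\lambda_1^L<\mu_2$.
\end{theorem}

Most of the difficulty lies in the comparisons
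$\lambda_1^S<\lambda_1^M<\mu_2<\lambda_1^L$ and $\mu_2\le\lambda_1^{MS}$. In
\cite{S} they are deduced from the two symmetry theorems for isosceles triangles
and the unknown trial function method of Laugesen and Siudeja \cite{LS}, a
simplicity theorem of Miyamoto \cite{Mi}, the Hooker-Protter bound for rhombi
\cite{HP}, a lemma on antisymmetric modes from \cite{Shot}, and the
Levine-Weinberger inequality \cite{LW}. We use none of these results.

Several parts of the theorem have since been extended. Lotoreichik and Rohleder
\cite{LR} compared Neumann and mixed eigenvalues on more general domains, and
their result covers $\mu_2\le\lambda_1^{MS}$. Rohleder \cite{R} and Aldeghi and
Rohleder \cite{AR} used derivatives of eigenfunctions as trial functions. This
gives $\lambda_1^L<\lambda_1^{MS}$ for all triangles, and
$\max\{\lambda_1^S,\lambda_1^M\}<\lambda_1^L$ for right and obtuse ones. Chen,
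Gui and Yao \cite[Section 7]{CGY} ordered the mixed eigenvalues of arbitrary
triangles. They rely on monotonicity of eigenfunctions, obtained by moving planes,
and on the second half of Theorem~\ref{thm:order}.

Since our proof does not use the symmetry theorems of \cite{LS}, it also gives a
new proof of them.

\begin{corollary}\label{cor:iso}
On an isosceles triangle, every eigenfunction for $\mu_2$ is symmetric about the
axis if the apex angle is less than $\pi/3$, and antisymmetric if the apex angle
is greater than $\pi/3$.
\end{corollary}

Two observations do the work of all the results quoted in \cite{S}. First, scale
a right triangle so that $M=1$ and put $t=\cot^2\alpha$. Then $\mu_2$ is a concave
function of $t$, while $\lambda_1^M$ grows with slope greater than $\pi^2/4$. The
values at $t=1$ and $t=3$ are classical, and the chord of $\mu_2$ between these
points has slope only $\pi^2/6$. So the line through this chord separates the two
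eigenvalues. Second, if $k^2$ is a suitable mixed eigenvalue, then $\cos ky$ has
Rayleigh quotient at most $k^2$, because the width of a triangle is a linear
function of the height. This bounds $\mu_2$ by $\lambda_1^L$ and by
$\lambda_1^{MS}$ without any lower estimate for either of them.

The tools behind these observations are known. The bound on the slope comes from
a one-dimensional inequality already present in \cite[Section 3.1]{S}. Dai, Sun
and Zhang \cite{DSZ} use that inequality, together with concavity under
stretching, to prove monotonicity of eigenvalues of isosceles triangles. Deng et
al.\ \cite{DGJ} compare the slopes of the symmetric and antisymmetric eigenvalues
of kites where they cross. Adding a plane wave to an eigenfunction is Filonov's
idea \cite{Fi}, adapted to mixed problems in \cite{LR}. What we add is the
comparison with the chord, and the choice of a standing wave across a side, which
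allows two perpendicular Neumann sides. The three remaining steps (a kite inside a
rhombus, a nodal domain, and a polarization) were already short in \cite{S}. They
are due to Siudeja, and we prove them in full.

\section{Variational setting and preliminary lemmas}\label{sec:prelim}

Let $T$ be an open triangle, and let $H^1_D$ consist of the functions in $H^1(T)$
that vanish on the sides in $D$. With
\[
R[u]=\frac{\int_T|\nabla u|^2}{\int_T u^2}
\]
we have
\[
\lambda_1^D=\min\{R[u]:0\ne u\in H^1_D\},\qquad
\mu_2=\min\Big\{R[u]:0\ne u\in H^1(T),\ \int_T u=0\Big\},
\]
and the minimizers are exactly the corresponding eigenfunctions. Even reflection
continues an eigenfunction across a Neumann side as a solution of the same
equation. In particular, it is smooth up to such a side, away from the vertices.

We will obtain strictness from the following standard fact. It holds with the same
proof on any convex polygon.

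\begin{lemma}\label{lem:pos}
Let $D\ne\emptyset$.
\begin{enumerate}
\item[(i)] The eigenvalue $\lambda_1^D$ is positive and has an eigenfunction that
is positive in $T$. Every positive eigenfunction belongs to $\lambda_1^D$.
\item[(ii)] If a nonzero, nonnegative $v\in H^1_D$ vanishes on a nonempty open
subset of $T$, or on a segment of a side not in $D$, then $\lambda_1^D<R[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonnegative minimizer exists, since $R[|u|]=R[u]$. It is not constant, so
$\lambda_1^D>0$. Any nonnegative minimizer is superharmonic in $T$ and, after
reflection, across the open Neumann sides. By the strong minimum principle it is
positive in $T$ and on these sides. This gives (ii). Finally, two positive
functions are not orthogonal, so they cannot belong to different eigenvalues.
\end{proof}

Part (ii), applied to the Dirichlet ground state, gives
$\lambda_1^{LM}<\lambda_1$.

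For $t>0$ let $T_t$ be the triangle with vertices $(0,0)$, $(1,0)$ and
$(0,1/\sqrt t)$. Up to similarity, the right triangle with smallest angle $\alpha$
is $T_t$ with $t=\cot^2\alpha\ge1$, and $M$ is its horizontal leg. The angles
$\pi/4$ and $\pi/6$ correspond to $t=1$ and $t=3$. The next lemma is classical
(see \cite{Mc} for the equilateral triangle), and we include the verification.

\begin{lemma}\label{lem:values}
On $T_1$ we have $\lambda_1^M=\pi^2/2$ and $\lambda_1^L=\mu_2=\pi^2$. On $T_3$ we
have $\lambda_1^M=\mu_2=4\pi^2/3$.
\end{lemma}

\begin{proof}
Put $\theta=\pi y/\sqrt3$. Differentiation shows that the following are
eigenfunctions with the stated boundary conditions.
\[
\begin{array}{c|c|c|c}
\text{triangle}&D&\text{eigenfunction}&\text{eigenvalue}\\ \hline
T_1&M&\cos(\pi x/2)\sin(\pi y/2)&\pi^2/2\\
T_1&L&\cos\pi x+\cos\pi y&\pi^2\\
T_1&\emptyset&\cos\pi x-\cos\pi y&\pi^2\\
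T_3&M&2\sin\theta\,(\cos\theta+\cos\pi x)&4\pi^2/3\\
T_3&\emptyset&\cos2\theta-2\cos\theta\cos\pi x&4\pi^2/3
\end{array}
\]
(The last two are the imaginary and real parts of
$\Phi=e^{2i\theta}-2e^{-i\theta}\cos\pi x$, and
$\Phi_x+\sqrt3\,\Phi_y=2\pi i(e^{2i\theta}+e^{-i(\theta+\pi x)})$ vanishes on the
hypotenuse $\pi x+3\theta=\pi$.) The three mixed eigenfunctions are positive, so
they belong to the lowest eigenvalues.

Both triangles tile the plane by reflections. Hence a Neumann eigenfunction
extends evenly to an eigenfunction on the plane. The extension is even about $x=0$
and $x=1$, so it has period $(2,0)$. It is also invariant under rotation by
$2\alpha$ about $(1,0)$, which gives the period $(0,2)$ for $T_1$ and
$(1,\sqrt3)$ for $T_3$. By Fourier series the eigenvalue is $\pi^2(m^2+n^2)$,
respectively $\frac{4\pi^2}{3}(m^2-mn+n^2)$, for some integers $m,n$. So there is
no positive Neumann eigenvalue below the one in the table.
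\end{proof}

For $t>0$ let $\mu(t)=\mu_2(T_t)$, and let $\lambda(t)$ be the lowest eigenvalue
of $T_t$ with the Dirichlet condition on the horizontal leg. Stretching $T_t$
vertically onto $T_1$ turns the Rayleigh quotient into
\[
R_t[u]=\frac{\int_{T_1}(u_x^2+t\,u_y^2)}{\int_{T_1}u^2}.
\]
Thus $\mu(t)$ is the minimum of $R_t$ over functions of mean zero, and
$\lambda(t)$ is its minimum over functions vanishing on $y=0$. Neither class
depends on $t$.

\begin{lemma}\label{lem:stretch}
On $(0,\infty)$, the function $\mu(t)$ is concave and the function
$\lambda(t)-\pi^2t/4$ is strictly increasing.
\end{lemma}

\begin{proof}
A minimum of affine functions of $t$ is concave, which is the first claim. Now let
$u$ be a minimizer for $\lambda(t)$. The lowest Dirichlet-Neumann eigenvalue of an
interval of length $d$ is $\pi^2/(4d^2)$. The vertical sections of $T_1$ start on
$y=0$ and have length $1-x<1$, so
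\[
\int_{T_1}u_y^2\ge\int_{T_1}\frac{\pi^2u^2}{4(1-x)^2}
>\frac{\pi^2}{4}\int_{T_1}u^2 .
\]
Hence $\lambda(s)\le R_s[u]<\lambda(t)-\frac{\pi^2}{4}(t-s)$ for $0<s<t$.
\end{proof}

\section{Ordering the eigenvalues}\label{sec:order}

Lemmas~\ref{lem:pos} and \ref{lem:values} give the two outer inequalities in the
first chain of Theorem~\ref{thm:order}, as well as the equalities involving
$\mu_2$. The equalities for sides of equal length hold by symmetry. We prove the
remaining statements one or two at a time.

\subsection{Right triangles: $\lambda_1^S<\lambda_1^M$. Stretching}

Let $t>1$. On $T_t$ we have $\lambda_1^M=\lambda(t)$. Exchanging $x$ and $y$ in
$R_t$ shows that $\lambda_1^S=t\lambda(1/t)$. The increasing function in
Lemma~\ref{lem:stretch} equals $\pi^2/4$ at the point $1$. Evaluating it at $1/t$
and at $t$, we get
\[
\lambda_1^S=t\lambda(1/t)<\frac{\pi^2}{4}(1+t)<\lambda(t)=\lambda_1^M .
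\]

\subsection{Right triangles: $\lambda_1^M$ and $\mu_2$ cross at $\alpha=\pi/6$.
A separating line}\label{sec:line}

Let
\[
\ell(t)=\frac{\pi^2}{6}(t+5).
\]
By Lemma~\ref{lem:values}, $\mu=\ell$ at $t=1$ and at $t=3$. Concavity gives
$\mu\ge\ell$ on $[1,3]$ and $\mu\le\ell$ on $[3,\infty)$. The difference
$\lambda-\ell$ vanishes at $t=3$, and it is strictly increasing by
Lemma~\ref{lem:stretch}, since $\pi^2/6<\pi^2/4$. Therefore
\[
\lambda(t)<\ell(t)\le\mu(t)\quad(1\le t<3),\qquad\qquad
\mu(t)\le\ell(t)<\lambda(t)\quad(t>3).
\]
That is, $\lambda_1^M<\mu_2$ for $\pi/6<\alpha\le\pi/4$, and $\mu_2<\lambda_1^M$
for $\alpha<\pi/6$.

\subsection{Right triangles: $\mu_2<\lambda_1^L<\lambda_1^{MS}$. A cosine and a
kite}

We state the first step for arbitrary triangles, since we will use it twice.

\begin{lemma}\label{lem:cos}
Let $T$ have one side on the $x$-axis and the opposite vertex at height $h>0$.
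Suppose that $D\neq\emptyset$ and that every side not in $D$ is horizontal or
vertical. Put $k=\sqrt{\lambda_1^D}$. Then $\mu_2\le\lambda_1^D$, and the
inequality is strict if $\sin kh\ne0$.
\end{lemma}

\begin{proof}
Let $u>0$ be an eigenfunction for $\lambda_1^D$, let $w=\cos ky$, and put
\[
Q(f,g)=\int_T(\nabla f\cdot\nabla g-k^2fg).
\]
Then $Q(u,u)=0$. We have $-\Delta w=k^2w$, and $\partial_\nu w=0$ on the sides not
in $D$. Green's formula gives $Q(u,w)=\int_{\partial T}u\,\partial_\nu w=0$. If the
horizontal side has length $a$, then the section of $T$ at height $y$ has length
$a(1-y/h)$, so
\[
Q(w,w)=-k^2a\int_0^h\Big(1-\frac yh\Big)\cos 2ky\,dy=-\frac{a\sin^2kh}{2h}.
\]
Choose $c$ so that $f=w-cu$ has mean zero. Every side meets the $x$-axis, where
$w=1$. Thus $w\notin H^1_D$, and $f\ne0$. Since $Q(f,f)=Q(w,w)$,
\[
\mu_2\le R[f]=k^2-\frac{a\sin^2kh}{2h\int_Tf^2}.\qedhere
\]
\end{proof}

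Apply the lemma to $T_t$ with $t>1$, $D=L$ and $h=1/\sqrt t$. The triangle $T_t$
strictly contains the isosceles triangle $hT_1$. Take
$\cos(\pi x/h)+\cos(\pi y/h)$ on $hT_1$ and extend it by zero. This is a
nonnegative function in $H^1_L$ with Rayleigh quotient $\pi^2/h^2$, so
$\lambda_1^L<\pi^2/h^2$ by Lemma~\ref{lem:pos}(ii). Hence $0<kh<\pi$, and
$\mu_2<\lambda_1^L$.

The second inequality holds for every right triangle, and we follow
\cite[Section 3.3]{S}. Reflections in the legs produce a rhombus $\Omega$, and
reflection in the hypotenuse produces a kite $K$. The positive eigenfunctions for
$\lambda_1^L$ and $\lambda_1^{MS}$ extend evenly to positive Dirichlet
eigenfunctions of $\Omega$ and $K$. Hence $\lambda_1^L=\lambda_1(\Omega)$ and
$\lambda_1^{MS}=\lambda_1(K)$.

Both polygons have an angle $2\alpha$, and we move $K$ so that these angles
coincide (Figure~\ref{fig}, left). From the common vertex, the sides of $K$ have
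length $M$ and its diagonal has length $L$. For $\Omega$ these lengths are $L$ and
$2M$. Since $M<L<2M$, convexity gives $K\subsetneq\Omega$. Therefore
$\lambda_1(\Omega)<\lambda_1(K)$, by extension by zero and
Lemma~\ref{lem:pos}(ii).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1,baseline=0]
\fill[black!12] (0,0)--(33.02:2)--(2.385,0)--(-33.02:2)--cycle;
\draw (0,0)--(33.02:2)--(2.385,0)--(-33.02:2)--cycle;
\draw[thick] (0,0)--(2,1.3)--(4,0)--(2,-1.3)--cycle;
\draw[dotted] (0,0)--(4,0);
\node at (1.4,0.3) {$K$};
\node at (2.9,0.3) {$\Omega$};
\end{tikzpicture}
\hspace{1.2cm}
\begin{tikzpicture}[scale=1,baseline=1.4cm]
\draw[thick] (0,0) node[left] {$O$}--(45:4) node[above] {$A$}
  --(0:2.8) node[below] {$B$}--cycle;
\draw[dashed] (45:2.8) node[above left] {$B'$}--(0:4)--(0:2.8);
\draw[dotted] (0,0)--(22.5:4.6);
\node at (3.1,1.5) {$P$};
\node at (34:2) {\small $\max$};
\node at (11:2) {\small $\min$};
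\end{tikzpicture}
\caption{The kite inside the rhombus (left). Polarization across the bisector at
$O$ (right).}\label{fig}
\end{figure}

\subsection{All triangles:
$\min\{\lambda_1^S,\lambda_1^M,\lambda_1^L\}<\mu_2\le\lambda_1^{MS}$. Nodal
domains and the same cosine}

The upper bound is Lemma~\ref{lem:cos} with $L$ placed on the $x$-axis.

For the lower bound we follow \cite[Section 3.4]{S}. Let $u$ be an eigenfunction
for $\mu_2$. Courant's theorem \cite[Section VI.6]{CH} says that $u$ has at most
two nodal domains. As $u$ has mean zero, the sets $\{u>0\}$ and $\{u<0\}$ are
nonempty and connected.

Suppose that $u$ takes both signs on each open side. On each side choose one point
of each sign. The cyclic sequence of these six points has at least three changes
of sign, hence at least four, as their number is even. So there are four boundary
points, in cyclic order, with signs $+,-,+,-$. Join the two positive points by a
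path in $\{u>0\}$ and the two negative points by a path in $\{u<0\}$. These paths
must meet, which is impossible.

Replacing $u$ by $-u$ if necessary, we may thus assume that $u\le0$ on some side
$E$. Then $u^+=\max(u,0)$ lies in $H^1_E$ and vanishes on an open set. Testing the
equation for $u$ with $u^+$ gives $R[u^+]=\mu_2$. By Lemma~\ref{lem:pos}(ii),
$\lambda_1^E<\mu_2$.

On an equilateral triangle the three eigenvalues with one Dirichlet side are
equal, so all of them are less than $\mu_2$. Any nearby triangle is its image under
an affine map close to the identity. Such a map preserves the classes of trial
functions and changes all Rayleigh quotients by factors uniformly close to $1$.
The three strict inequalities therefore persist, and in particular
$\lambda_1^L<\mu_2$.

\subsection{All triangles: $\lambda_1^{MS}<\lambda_1^{LS}<\lambda_1^{LM}$.
Polarization}

Following \cite[Section 3.6]{S}, we show that a triangle $T=OAB$ with $|OB|<|OA|$
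satisfies
\begin{equation}\label{eq:pol}
\lambda_1^{\{OB,AB\}}<\lambda_1^{\{OA,AB\}} .
\end{equation}
The two required inequalities are the cases $(OB,OA,AB)=(M,L,S)$ and $(S,M,L)$.

Let $\Sigma$ be the infinite sector at $O$ spanned by $T$, and let $\sigma$ be the
reflection in its bisector. The bisector meets $AB$ at a point $P$. It cuts
$\Sigma$ into halves $\Sigma_A$ and $\Sigma_B$, adjacent to $OA$ and $OB$
(Figure~\ref{fig}, right). The point $B'=\sigma B$ lies inside the side $OA$, so
$\sigma$ maps $T\cap\Sigma_B=OBP$ into $T$.

Extend the positive eigenfunction $u$ for $\lambda_1^{\{OA,AB\}}$ by zero to a
function in $H^1(\Sigma)$. Put $\tilde u=u\circ\sigma$ and
\[
v=\begin{cases}\max(u,\tilde u)&\text{on }\Sigma_A,\\
\min(u,\tilde u)&\text{on }\Sigma_B.\end{cases}
\]
The two formulas agree on the bisector, so $v\in H^1(\Sigma)$. On each pair
$\{z,\sigma z\}$ we have either kept or exchanged the values of $u$, and almost
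everywhere the same is true of $|\nabla u|$. Hence $u$ and $v$ have the same
Rayleigh quotient on $\Sigma$.

On $\Sigma_B\setminus T$ we have $u=0$, and on $\Sigma_A\setminus T$ we have
$u=\tilde u=0$. So $v$ vanishes outside $T$, and hence on $AB$. It vanishes on $OB$
because $\tilde u$ does. Thus $v$ is a trial function for
$\lambda_1^{\{OB,AB\}}$, with $R[v]=\lambda_1^{\{OA,AB\}}$. It also vanishes on the
segment $B'A$, where $u=\tilde u=0$. Lemma~\ref{lem:pos}(ii) now gives
\eqref{eq:pol}, and Theorem~\ref{thm:order} is proved.\qed

\section{Proof of Corollary~\ref{cor:iso}}

The axis cuts the isosceles triangle into two copies of a right triangle $T$. Let
$E$ be the leg of $T$ on the axis. Every Neumann eigenspace splits into a symmetric
and an antisymmetric part. The lowest positive eigenvalues of the two kinds are
$\mu_2(T)$ and $\lambda_1^E(T)$, so we only need to decide which is smaller.

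If the apex angle is at most $\pi/2$, then it equals $2\alpha$ and $E=M$.
Section~\ref{sec:line} gives the answer in this case. Otherwise $E=S$. For every
right triangle Section~\ref{sec:order} gives $\lambda_1^S\le\lambda_1^M$,
$\mu_2\le\lambda_1^L$ and
$\min\{\lambda_1^S,\lambda_1^M,\lambda_1^L\}<\mu_2$. Together these force
$\lambda_1^S<\mu_2$, so the antisymmetric eigenvalue is the smaller one.\qed

\end{document}
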